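\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\hf}{\hat h_f}
\newcommand{\hM}{h_{\mathcal M}}
\DeclareMathOperator{\Prep}{Prep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Arithmetic Progressions in Orbits of Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the analogue of Bremner's problem for forward orbits of rational maps. If an arithmetic progression is covered by the preperiodic points and $r$ orbits of a complex rational map of degree $d\geq 2$, then its length is $O(d+r)$. This is optimal up to the absolute constant. We also prove that the lower bound for the canonical height in terms of the moduli height, conjectured by Silverman, holds for all but $O(N^\varepsilon)$ elements of any generalized arithmetic progression of volume $N$ and bounded dimension. All constants are effective and independent of the field of definition. It follows that a set with small doubling or large additive energy cannot be covered by few orbits.
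\end{abstract}

\maketitle

\section{Introduction}

A rational map arranges the complex numbers into orbits, and this arrangement has no reason to respect addition. One therefore expects that a few orbits can never account for a set with much additive structure. The difficulty is to prove this uniformly, since the coefficients of the map may be chosen to suit the set.

The model for such statements comes from elliptic curves. Bremner \cite{Bre99} conjectured that a long arithmetic progression of $x$-coordinates of rational points forces a large Mordell--Weil rank $r$. Garcia-Fritz and Pasten \cite{GP21}, \cite{GP26a} bounded the length by $C^{1+r}$. Generalized progressions were treated by Choi \cite{Cho25} and by Harrison, Mudgal, and Schmidt \cite{HMS26}, and further patterns in \cite{GP26b}. Each of these proofs depends on the group law.

Let now $f\in\C(z)$ have degree $d\geq2$, and let $f^j$ be its $j$-th iterate. The \emph{orbit} of $y\in\mathbb P^1(\C)$ is $\{f^j(y):j\geq0\}$. We write $\Prep(f)$ for the set of points with finite orbit. We say that $\Gamma$ is \emph{generated by $r$ orbits} if it is the union of $\Prep(f)$ and the orbits of $r$ points. Thus $\Prep(f)$ replaces the torsion subgroup and $r$ replaces the rank. Arithmetic progressions always have nonzero common difference.

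\begin{problem}\label{problem}
Is the length of an arithmetic progression in a set generated by $r$ orbits bounded in terms of $d$ and $r$ alone? If so, how large can it be?
\end{problem}

We have not seen the problem stated in this form, but the case $r=0$ is tied to two well-known conjectures. For maps over number fields of bounded degree, Morton and Silverman \cite{MS94} predict a bound for the total number of rational preperiodic points. Benedetto \cite{Ben07} proved such a bound for polynomials in terms of the number of bad places. Over $\C$, a bound for $r=0$ is a consequence of the conjecture of DeMarco, Krieger, and Ye \cite{DKY22} on common preperiodic points, applied to $f$ and its conjugate by a translation. DeMarco and Mavraki \cite{DM24} proved that conjecture on a dense Zariski open set of pairs.

In the other direction, Doyle and Hyde \cite{DH22} found polynomials of degree at most $d$ for which $d+\lfloor\log_2d\rfloor$ consecutive integers are preperiodic. They also found pairs of polynomials with about $d^2$ common preperiodic points. So a general bound for pairs cannot give an answer to Problem~\ref{problem} that is linear in $d$.

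Our main theorem answers both questions in Problem~\ref{problem}.

\begin{theorem}\label{main}
There is an effectively computable absolute constant $C$ with the following property. Let $f\in\C(z)$ have degree $d\geq2$, and let $\Gamma$ be generated by $r\geq0$ orbits of $f$. Then every arithmetic progression contained in $\Gamma$ has length at most
\[C(d+r).\]
\end{theorem}

The length $d+r$ is attained by $f(z)=1+(z-1)\cdots(z-d)$ and the orbits of $d+1,\ldots,d+r$.

A \emph{generalized arithmetic progression} of dimension $m$ is a set
\[G=\{a_0+k_1a_1+\cdots+k_ma_m : k_i\in\Z,\ 0\leq k_i<N_i\}.\]
Its \emph{volume} is $N_1\cdots N_m$. The sums need not be distinct. Our second theorem bounds $G\cap\Gamma$ without any assumption on its density in $G$.

\begin{theorem}\label{main_gap}
Let $f$ and $\Gamma$ be as in Theorem~\ref{main}. Let $G\subset\C$ be a generalized arithmetic progression of dimension $m$ and volume at most $N$, where $N\geq3$. Then
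\[|G\cap\Gamma|\ll_{d,m}(\log N)^{m+1}+r\log\log N.\]
Moreover, $|G\cap\Gamma|\ll_{d,m,\varepsilon}N^\varepsilon+r$ for every $\varepsilon>0$.
\end{theorem}

\begin{rmk}
The orbits of the first $r$ primes under $z^2$ show that the term $r\log\log N$ is needed. Any finite subset of a number field of degree $m$ lies in a progression of dimension $m$. Hence replacing $(\log N)^{m+1}$ by a constant would prove the Morton--Silverman conjecture on $\mathbb P^1$. We do not achieve this, and we do not treat backward orbits.
\end{rmk}

The inverse theorems of additive combinatorics turn Theorem~\ref{main_gap} into a statement about arbitrary finite sets.

\begin{corollary}\label{cor_intro}
Let $f$ and $\Gamma$ be as in Theorem~\ref{main}, and let $S\subset\Gamma\cap\C$ be finite. Suppose that $|S+S|\leq K|S|$, or that $x_1+x_2=x_3+x_4$ has at least $|S|^3/K$ solutions in $S$. Then $|S|\ll_{d,K}r+1$.
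\end{corollary}

These results come from lower bounds for the canonical height $\hf$. Let $\hM$ be the height on the moduli space of maps of degree $d$, defined in Section~\ref{heights}. The following is part of Silverman's dynamical version of Lang's height conjecture \cite[Conjecture~4.98]{Sil07}.

\begin{conjecture}[Silverman]\label{silverman}
For every number field $L$ and every $d\geq2$ there is $c>0$ such that $\hf(x)\geq c\,\hM(f)$ whenever $f\in L(z)$ has degree $d$ and $x\in L$ is not preperiodic.
\end{conjecture}

We do not prove this conjecture. We show that its inequality holds for nearly all elements of any progression, with a constant that does not depend on the field.

\begin{theorem}\label{main_height}
Let $d\geq2$, $m\geq1$, and $\varepsilon>0$. There is an effectively computable $c=c(d,m,\varepsilon)>0$ with the following property. Let $f\in\Qb(z)$ have degree $d$, and let $G\subset\Qb$ be a generalized arithmetic progression of dimension $m$ and volume at most $N$, where $N\geq3$. Then all but $O_{d,m,\varepsilon}(N^\varepsilon)$ elements $x\in G$ satisfy
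\[\hf(x)\geq c\,(\hM(f)+\log N).\]
\end{theorem}

The proofs average local Green's functions over pairs of points. This method is due to Hindry and Silverman \cite{HS88} for elliptic curves. Baker \cite{Bak06} and Favre and Rivera-Letelier \cite{FRL06} developed it in dynamics. The observation behind Theorem~\ref{main} is that the $p$-adic equilibrium measure of $f$ is close to a measure whose masses are multiples of $1/d$. A progression puts mass about $1/p$ on each residue class. The two measures therefore disagree at every prime between $4d$ and a quarter of the length. To keep the errors linear in $d$, we control the total variation of the potentials and do not use their modulus of continuity. For Theorem~\ref{main_gap} we gain instead by restricting to a residue class, as in Helfgott and Venkatesh \cite{HV06}.

Section~\ref{heights} recalls heights and potential theory. Section~\ref{gaps} contains the local estimates, and Section~\ref{extraction} finds a well-spread subset inside any subset of a progression. Section~\ref{reduction} deduces the three theorems from two statements about heights, which are proved in Sections~\ref{proof1} and~\ref{proof2}. Section~\ref{applications} gives the applications. Implied constants and the constants $C$ are absolute unless a dependence is indicated, and all of them are effective.

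\section{Heights and Potential Theory}\label{heights}

\subsection{Global heights}

Let $h$ be the absolute logarithmic Weil height. For $f\in\Qb(z)$ of degree $d\geq2$, put $\hf(x)=\lim_j d^{-j}h(f^j(x))$. This function is nonnegative, vanishes on $\Prep(f)$, and satisfies $\hf\circ f=d\hf$. It is compatible with conjugation and does not change when $f$ is replaced by an iterate. In particular, for $0<a\leq b$, one orbit contains at most
\begin{equation}\label{orbit_count}
1+\log_d(b/a)
\end{equation}
points with $a\leq\hf\leq b$. We write $\hf(X)$ for the mean of $\hf$ on a finite set $X$.

Represent $f$ by a pair $F=(F_0,F_1)$ of binary forms of degree $d$. The space of conjugacy classes of such maps is an affine variety over $\Q$; see \cite[Chapter~4]{Sil07}. Fix generators $\sigma_i=P_i(F)/\Res(F)^e$ of its coordinate ring, where the $P_i$ are integral forms of degree $2de$ in the coefficients of $F$. We put $\hM(f)=h(1:\sigma_1(f):\sigma_2(f):\cdots)$.

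\subsection{Local energies}

Let $L$ be a number field over which $f$ and the points under consideration are defined. For a place $v$ of $L$, let $|\cdot|_v$ extend the standard absolute value of $\Q$, and put $w_v=[L_v:\Q_v]/[L:\Q]$. Put $\epsilon_v=1$ if $v$ is archimedean and $\epsilon_v=0$ otherwise.

Fix $v$ and an affine coordinate over $\C_v$. We will use different coordinates at different places. Give $\C_v^2$ the Euclidean norm if $\epsilon_v=1$ and the maximum norm otherwise. Let $\kappa(x,y)\geq0$ be minus the logarithm of the chordal distance $|x\wedge y|/(\|x\|\|y\|)$, extended to the Berkovich projective line. Let $\omega$ be the spherical probability measure if $\epsilon_v=1$, and the Dirac mass at the Gauss point otherwise. Then $\int\kappa(x,y)\,d\omega(y)=\epsilon_v/2$ for all $x$.

For a signed measure $\eta$ of total mass zero, put
\[U_\eta(x)=\int\kappa(x,y)\,d\eta(y),\qquad \|\eta\|^2=\int U_\eta\,d\eta.\]
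We only use measures with continuous potential $U_\eta$. The following facts are standard; see \cite{FRL06} and \cite[Chapters~9 and~10]{BR10}.
\begin{enumerate}
\item The form $\|\eta\|^2$ is nonnegative. If $\epsilon_v=1$, then $\Delta U_\eta=-2\pi\eta$ and $\|\eta\|^2=\frac1{2\pi}\int|\nabla U_\eta|^2$.
\item The function $U_{f^*\eta}-U_\eta\circ f$ is constant. Hence $\|f^*\eta\|^2=d\|\eta\|^2$.
\item The measures $\mu_j=d^{-j}(f^j)^*\omega$ converge to the equilibrium measure $\mu$, with uniform convergence of potentials, and $f^*\mu=d\mu$.
\item On unit vectors $z$ we have $U_{\mu_1-\omega}(z)=-d^{-1}\log\|F(z)\|+\text{constant}$.
\end{enumerate}
Define
\[U=U_{\mu-\omega},\qquad \phi_j=U_{\mu_{j+1}-\mu_j},\qquad \En_v=\|\mu-\omega\|^2.\]
Then $U=\sum_{j\geq0}\phi_j\geq-\epsilon_v/2$, and $\phi_j-d^{-j}\phi_0\circ f^j$ is constant. Fact (2) and the triangle inequality give
\begin{equation}\label{scaling}
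\|\mu-\mu_1\|^2=\En_v/d,\qquad \|\mu_{j+1}-\mu_j\|^2\leq3d^{-j}\En_v.
\end{equation}

The normalized Arakelov--Green function of $f$ is
\[g_v(x,y)=\kappa(x,y)-U(x)-U(y)+\En_v-\epsilon_v/2.\]
It does not depend on the coordinate, and $\sum_vw_vg_v(x,y)=\hf(x)+\hf(y)$ for distinct $x,y\in L$; see \cite[Chapter~10]{BR10}. For a set $X\subset L$ of $n\geq2$ points, let $I_v(X)$ and $J_v(X)$ be the means of $g_v$ and $\kappa$ over pairs of distinct points of $X$. Then
\begin{equation}\label{I_formula}
I_v(X)=J_v(X)-\frac2n\sum_{x\in X}U(x)+\En_v-\frac{\epsilon_v}2,
\qquad \sum_vw_vI_v(X)=2\hf(X).
\end{equation}

\subsection{The tree at a finite place}

Let $\epsilon_v=0$. Root the Berkovich line at the Gauss point and let $\ell$ be the length measure. The segment between concentric discs of radii $\delta<\delta'$ has length $\log(\delta'/\delta)$. Let $B_\zeta$ be the set of points whose path to the root passes through $\zeta$. Then $\kappa(x,y)$ is the length of $\{\zeta:x,y\in B_\zeta\}$. Consequently $U_\eta(x)$ is the integral of $\eta(B_\zeta)$ along the path from the root to $x$, and $\|\eta\|^2=\int\eta(B_\zeta)^2\,d\ell$.

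Away from the root, write $b(\zeta)=\mu(B_\zeta)$ and $b_j(\zeta)=\mu_j(B_\zeta)$. Thus $b_0=0$. Each $\mu_j$ is supported on finitely many points of type II, and $b_1$ takes values in $d^{-1}\Z$. We set
\[T_v=\int b_1\,d\ell\quad(\epsilon_v=0),\qquad T_v=d\En_v+1\quad(\epsilon_v=1).\]
Since $b_1\leq db_1^2$, the bound \eqref{scaling} shows that at every place
\begin{equation}\label{T_bound}
T_v\leq3d\En_v+\epsilon_v.
\end{equation}

\section{Gap principles}\label{gaps}

In this section $v$ is fixed, and $X$ is a set of $n$ points in the closed unit disc. We bound $I_v(X)$ from below when $n\geq2$. By \eqref{I_formula}, the task is to show that $U$ cannot be large at many points that are far apart.

\subsection{Variation of the potentials}

The first lemma says that pulling back does not increase the total variation at a finite place.

\begin{lemma}\label{variation}
If $\epsilon_v=0$, then $\int|b_{j+1}-b_j|\,d\ell\leq T_v$ for all $j\geq0$.
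\end{lemma}
\begin{proof}
Consider the finite tree spanned by the root and the supports of $\mu_j$ and $\mu_{j+1}$. The function $\phi_j$ is piecewise affine on this tree with slope $b_{j+1}-b_j$, and it is locally constant outside it. Let $Z_j(t)$ be the set of points at which $\phi_j$ equals $t$ and is not locally constant. For all but finitely many $t$, this is the level set of $\phi_j$ in the finite tree. Hence
\[\int|b_{j+1}-b_j|\,d\ell=\int_\R|Z_j(t)|\,dt.\]
Write $\phi_j=d^{-j}\phi_0\circ f^j+c_j$. The continuous map $f^j$ sends $Z_j(t)$ into $Z_0(d^j(t-c_j))$, and its fibers have at most $d^j$ points. A change of variable bounds the last integral by $\int|Z_0(t)|\,dt=T_v$.
\end{proof}

At an infinite place the masses of discs are only close to multiples of $d^{-j}$. We measure the error by the length--area method of Ahlfors.

\begin{lemma}\label{area}
Let $R\in\C(z)$ be nonconstant, let $x\in\C$, and let $a(t)$ be the mass of the disc $|z-x|<t$ for $R^*\omega$. Then
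\[\int_0^\delta\dist(a(t),\Z)\,\frac{dt}t\ll a(\delta).\]
\end{lemma}
\begin{proof}
Give the sphere the round metric of area $1$. Let $l(t)$ be the length of the image under $R$ of the circle $|z-x|=t$, counted with multiplicity. The Cauchy--Schwarz inequality gives $l(t)^2\leq2\pi t\,a'(t)$. So it is enough to prove $\dist(a(t),\Z)\ll l(t)^2$, and we may assume that $l(t)$ is small.

Rotate the target so that the image curve passes through $0$. On this curve $|w|\ll l(t)$. The form $\alpha=\operatorname{Im}(\bar w\,dw)/(2\pi(1+|w|^2))$ is a primitive of $\omega$ on $\C$. By Stokes' theorem, $a(t)$ is the number of poles in the disc plus the integral of $\alpha$ over the curve. That integral is $O(l(t)^2)$.
\end{proof}

For $0<\delta\leq1$ and a function $\phi$, let $\phi^\delta(x)$ be the mean of $\phi$ on the circle $|z-x|=\delta$ if $\epsilon_v=1$. If $\epsilon_v=0$, let it be the value of $\phi$ at the point given by the disc $|z-x|\leq\delta$. We write $\osc\phi=\sup\phi-\inf\phi$.

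\begin{lemma}\label{dips}
Suppose that each open disc of radius $\delta$ contains at most $M$ points of $X$. Then, for all $j\geq0$,
\[\sum_{x\in X}|\phi_j(x)-\phi_j^\delta(x)|\ll MT_v,\qquad \osc\phi_j\ll d^{-j}T_v.\]
If $\epsilon_v=0$, both implied constants may be taken to be $1$.
\end{lemma}
\begin{proof}
Let $\epsilon_v=0$. Each difference is the integral of $b_{j+1}-b_j$ over a segment, and no point is interior to more than $M$ of these segments. Lemma~\ref{variation} gives the first bound. The second follows from $0\leq\phi_0\leq T_v$.

Let $\epsilon_v=1$. Put $\eta=\mu_{j+1}-\mu_j$, and let $u_x(t)$ be the $\eta$-mass of the disc $D(x,t)$. Jensen's formula gives
\[\phi_j(x)-\phi_j^\delta(x)=\int_0^\delta u_x(t)\,\frac{dt}t.\]
The number $-2\pi u_x(t)$ is the flux of $\nabla\phi_j$ through the circle of radius $t$. By the Cauchy--Schwarz inequality,
\[\int_0^\delta u_x(t)^2\,\frac{dt}t\leq\frac1{2\pi}\int_{D(x,\delta)}|\nabla\phi_j|^2.\]
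Every real $y$ satisfies $|y|\leq2y^2+\dist(y,\Z)$. Apply this to $y=d^{j+1}u_x(t)$, and use Lemma~\ref{area} for $f^{j+1}$ and $f^j$. We obtain
\[\int_0^\delta|u_x(t)|\,\frac{dt}t\ll d^{j+1}\int_{D(x,\delta)}|\nabla\phi_j|^2+(\mu_{j+1}+\mu_j)(D(x,\delta)).\]
No point lies in more than $M$ of the discs $D(x,\delta)$. So the sum over $x$ is $\ll M(d^{j+1}\|\eta\|^2+1)$, which is $\ll MT_v$ by \eqref{scaling}.

Now take $j=0$, $X=\{0\}$, and $\delta=1$. The mean of $\kappa(\cdot,y)$ on the unit circle is bounded uniformly in $y$, so $\phi_0^1(0)\ll1$. Thus $|\phi_0(0)|\ll T_v$. Conjugation by a rotation of the sphere preserves $\kappa$, $\omega$, and $T_v$, so the same bound holds at every point. The bound for $\osc\phi_j$ follows.
\end{proof}

\subsection{Gap principles for well-spread sets}

\begin{theorem}\label{spread}
Let $0<\theta\leq1$. If each open disc of radius $\delta$ contains at most $\theta n$ points of $X$, then
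\begin{equation}\label{mean_dip}
\frac1n\sum_{x\in X}|U(x)-U^\delta(x)|\ll\theta\,(1+\log_d(1/\theta))\,T_v.
\end{equation}
There is $\theta=\theta(d)\in(0,1)$ for which this hypothesis implies
\begin{equation}\label{spread_bound}
I_v(X)\geq J_v(X)+\tfrac12\En_v-2\log(1/\delta)-C\epsilon_v.
\end{equation}
\end{theorem}
\begin{proof}
By Lemma~\ref{dips}, the left side of \eqref{mean_dip} is $\ll T_v\sum_j\min\{\theta,d^{-j}\}$. This proves \eqref{mean_dip}. By \eqref{T_bound}, we can choose $\theta(d)$ so that the left side is at most $\En_v/4+\epsilon_v$. For $x$ in the unit disc and any $y$, we have $\kappa(\cdot,y)^\delta(x)\leq\log(1/\delta)+C\epsilon_v$. The same bound therefore holds for $U^\delta(x)$. Now use \eqref{I_formula}.
\end{proof}

\subsection{Gap principles for arbitrary sets}

At a finite place, put
\[s(\zeta)=|X\cap B_\zeta|,\qquad \beta(\zeta)=\frac{\max\{s(\zeta)-1,0\}}n,\qquad D_v=\int(b-\beta)^2\,d\ell.\]
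The number $D_v$ measures how far $X$ is from being distributed according to $\mu$.

\begin{theorem}\label{finite_gap}
If $\epsilon_v=0$, then $\int\beta^2\,d\ell\leq J_v(X)$ and
\[I_v(X)\geq D_v-\frac{2(\log_dn+3)}n\,T_v.\]
\end{theorem}
\begin{proof}
We have
\[J_v(X)=\int\frac{s(s-1)}{n(n-1)}\,d\ell\geq\int\beta^2\,d\ell,\qquad \frac1n\sum_{x\in X}U(x)=\int\frac{sb}n\,d\ell.\]
Let $H$ be the union of the paths from the root to the points of $X$. Then $s/n=\beta+1/n$ on $H$, and $s=\beta=0$ elsewhere. So \eqref{I_formula} gives
\[I_v(X)\geq D_v-\frac2n\int_Hb\,d\ell.\]
Divide $H$ into $n$ descending segments with disjoint interiors. The integral of $b_{j+1}-b_j$ over one segment is a difference of two values of $\phi_j$. Lemmas~\ref{variation} and~\ref{dips} now yield
\[\int_Hb\,d\ell=\sum_{j\geq0}\int_H(b_{j+1}-b_j)\,d\ell\leq T_v\sum_{j\geq0}\min\{1,nd^{-j}\}\leq(\log_dn+3)T_v.\qedhere\]
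\end{proof}

We also need a cruder bound at all places. It is a form of the estimates in \cite{Bak06} and \cite{FRL06}. We include the regularization argument of \cite{FRL06} to show the dependence on $\En_v$.

\begin{theorem}\label{general_gap}
At every place,
\[I_v(X)\geq-C(d)\,(\En_v+\epsilon_v)\frac{\log n}n-C\epsilon_v.\]
\end{theorem}
\begin{proof}
For $\epsilon_v=0$, use Theorem~\ref{finite_gap} and \eqref{T_bound}. Let $\epsilon_v=1$, and scale $F$ so that $\max\|F\|=1$ on the unit sphere. Its minimum there is $\exp(-d\osc\phi_0)$, by fact (4). Hence $f$ and $\phi_0$ have a common chordal Lipschitz constant $\Lambda\geq2$ with $\log\Lambda\ll_d\En_v+1$.

Put $k=\lceil\log_2n\rceil$ and $\delta=\Lambda^{-k}$. For $|z-x|=\delta$ we have
\[|U(z)-U(x)|\leq\sum_{j<k}d^{-j}\Lambda^{j+1}\delta+\sum_{j\geq k}\osc\phi_j\ll1+T_v/n.\]
Let $\nu$ be the mean of the uniform measures on the circles of radius $\delta$ about the points of $X$. On the disc of radius $2$ we have $\kappa(z,w)=-\log|z-w|+O(1)$. By superharmonicity, the mean of $\kappa$ over the circles about $x$ and $y$ is at most $\kappa(x,y)+C$ if $x\neq y$. It is at most $\log(1/\delta)+C$ if $x=y$. Therefore
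\begin{align*}
0\leq\|\nu-\mu\|^2&=\iint\kappa\,d\nu\,d\nu-2\int U\,d\nu+\En_v-\tfrac12\\
&\leq I_v(X)+\frac{\log(1/\delta)+CT_v}n+C.\qedhere
\end{align*}
\end{proof}

\section{An extraction lemma}\label{extraction}

Theorem~\ref{spread} is useful when $\delta$ is not too small on average over the places. We arrange this by passing to a large subset. A step with a similar purpose, for dense subsets of progressions in $\Q$, appears in \cite[Section~4]{Cho25}. The lemma below needs neither density nor a bound on the degree of the field.

\begin{lemma}\label{extract}
Let $0<\theta<1$. Let $G\subset L$ be a generalized arithmetic progression of dimension $m$ and volume at most $N$, where $N\geq3$. Let $S\subset G$ satisfy $|S|\geq2(2/\theta)^m$. Then there is $X\subset S$ with $|X|\geq(\theta/2)^m|S|$ and the following property.

Let $\Delta_v$ be the diameter of $X$ at $v$. There are numbers $0<\delta_v\leq1$ such that each open disc of radius $\delta_v\Delta_v$ contains at most $\theta|X|$ points of $X$, and
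\[\sum_vw_v\log(1/\delta_v)\ll_{m,\theta}\log N.\]
\end{lemma}
\begin{proof}
For each $x\in S$, fix a vector $u(x)=(k_1,\ldots,k_m)$ representing it. Start with $X=S$ and $V=\Q^m$. If a proper affine subspace of $V$ contains more than $\theta|X|/2$ of the vectors $u(x)$ with $x\in X$, replace $V$ by this subspace and $X$ by the corresponding subset. The process stops after at most $m$ steps. At the end $|X|\geq(\theta/2)^m|S|\geq2$, so $e=\dim V\geq1$. No proper affine subspace of $V$ contains more than $\theta|X|/2$ of the vectors.

Call $(x_0,\ldots,x_e)\in X^{e+1}$ \emph{independent} if its vectors are affinely independent. For each such tuple, fix a nonzero $e\times e$ minor $q$ of the matrix with columns $u(x_i)-u(x_0)$. By Cramer's rule, any $x,y\in X$ satisfy
\begin{equation}\label{cramer}
q(x-y)=\sum_{i=1}^ec_i(x_i-x_0),\qquad c_i\in\Z,\quad |q|,|c_i|\leq m!\,N.
\end{equation}

Fix $v$. Among the subsets of $X$ with more than $\theta|X|$ elements, choose one of least diameter at $v$. Call it $Y_v$, and call its diameter $\gamma_v$. Choose $x_0,\ldots,x_e$ independently and uniformly from $X$. At each step, the new point lies in $Y_v$ and outside the affine span of the earlier ones with probability at least $\theta/2$. So the tuple is independent and lies in $Y_v$ with probability at least $(\theta/2)^{m+1}$. In particular $\gamma_v>0$. Put $\delta_v=2^{-\epsilon_v}\gamma_v/\Delta_v$. The condition on discs holds by the minimality of $\gamma_v$.

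If $\epsilon_v=1$, then \eqref{cramer} gives $\Delta_v\leq m\cdot m!\,N\gamma_v$. If $\epsilon_v=0$, it gives $\log(1/\delta_v)\leq-\log|q|_v$ for each independent tuple in $Y_v$. Set $q=1$ for dependent tuples, and take expectations. The product formula gives
\[(\theta/2)^{m+1}\sum_{\epsilon_v=0}w_v\log(1/\delta_v)\leq\mathbb E\log|q|\leq\log(m!\,N).\qedhere\]
\end{proof}

\section{Reduction of the main theorems}\label{reduction}

We deduce Theorems~\ref{main}, \ref{main_gap}, and~\ref{main_height} from two statements about a map $f\in\Qb(z)$ of degree $d\geq2$. The first keeps track of $d$, and the second allows sparse sets.

\begin{theorem}\label{dense}
There are absolute constants $C_0,c_0>0$ with the following property. Let $G\subset\Qb$ be an arithmetic progression of length $N\geq C_0d$. Then every $X\subset G$ with $|X|\geq N/2$ satisfies
\[\hf(X)\geq c_0\log(N/d)\qquad\text{and}\qquad\hf(X)\geq\frac{c_0}{\log d}\max_{x\in G}\hf(x).\]
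\end{theorem}

\begin{theorem}\label{sparse}
There is a constant $A=A(d,m)\geq1$ with the following property. Let $G\subset\Qb$ be a generalized arithmetic progression of dimension $m$ and volume at most $N$, where $N\geq3$. Let $S\subset G$ satisfy $|S|\geq A$.
\begin{enumerate}
\item There is $X\subset S$ with $|X|\geq|S|/A$ and $\max_X\hf\leq4\hf(X)+A\log N$.
\item If $\hf\leq t$ on $S$, then
\[\hM(f)\leq A(t+\log N)\qquad\text{and}\qquad|S|\leq A(e^{4t}+\log N)^{m+1}.\]
\end{enumerate}
\end{theorem}

In Theorems~\ref{main} and~\ref{main_gap} we may assume that all the data are algebraic. Indeed, consider the $\Qb$-algebra generated by the coefficients of $F$, the number $\Res(F)^{-1}$, the generators of the progression $G$, the inverses of the nonzero elements of $G-G$, and the finite starting points of the $r$ orbits. By the Nullstellensatz it has a homomorphism to $\Qb$. This homomorphism preserves the degree of $f$ and is injective on $G$. It also preserves the equations $f^i(x)=f^j(x)$ and $f^j(y)=x$ that express membership in $\Gamma$.

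\begin{proof}[Proof of Theorem~\ref{main} assuming Theorem~\ref{dense}]
Let $G\subset\Gamma$ have length $N\geq C_0d$, and put $M=\max_G\hf$. The first inequality of Theorem~\ref{dense} gives $M>0$. By the second, fewer than $N/2$ terms have height less than $c_0M/\log d$. The other terms are not preperiodic. By \eqref{orbit_count}, each orbit contains at most $1+\log_d(c_0^{-1}\log d)\ll1$ of them. Hence $N\ll r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_gap} assuming Theorem~\ref{sparse}]
Let $S$ be the set of points of $G\cap\Gamma$ with $\hf\geq A\log N$. We claim that $|S|\leq50Ar$. This is clear if $r=0$ or $|S|<A$. Otherwise take $X$ from Theorem~\ref{sparse}(1), and put $M=\max_X\hf$. Then $M\leq5\hf(X)$, so at least a tenth of the points of $X$ have height in $[M/10,M]$. By \eqref{orbit_count} there are at most $5r$ such points. The claim follows.

Let $0<t\leq A\log N$. Count the points of height at most $t$ by Theorem~\ref{sparse}(2), and those of height between $t$ and $A\log N$ by \eqref{orbit_count}. This gives
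\[|G\cap\Gamma|\ll_{d,m}(e^{4t}+\log N)^{m+1}+r\log(2At^{-1}\log N).\]
The two assertions follow on taking $t=1$ and $t=\varepsilon\log N/(4m+4)$, where we may assume $\varepsilon\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_height} assuming Theorem~\ref{sparse}]
Put $t=c(\hM(f)+\log N)$ with $c\leq1/(2A)$, and let $S$ be the set of $x\in G$ with $\hf(x)\leq t$. We may assume $|S|\geq A$. The first bound in Theorem~\ref{sparse}(2) gives $\hM(f)\leq(2A+1)\log N$, and hence $t\leq c(2A+2)\log N$. For $c$ small in terms of $d$, $m$, and $\varepsilon$, the second bound gives $|S|\ll_{d,m,\varepsilon}N^\varepsilon$.
\end{proof}

\section{Proof of Theorem~\ref{dense}}\label{proof1}

\subsection*{Settings}

If $d<32$, replace $f$ by $f^5$. This changes only the constants, so we assume $d\geq32$. After an affine conjugation, $G=\{1,\ldots,N\}$. Use the coordinate $z$ at the finite places and $z/N$ at the infinite places. Put
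\[n=|X|,\qquad\lambda=\log(N/d),\qquad\En=\sum_vw_v\En_v.\]
Let $D$, $J$, and $T$ be the sums of $w_vD_v$, $w_vJ_v(X)$, and $w_vT_v$ over the finite places. By the product formula, $J$ is the mean of $\log|x-y|$ over pairs of distinct points of $X$. Hence $J\leq\log N=\lambda+\log d$. We also note that
\begin{equation}\label{small}
\frac{(\log_dn+3)d}n\ll(1+\lambda)e^{-\lambda}.
\end{equation}
By enlarging $C_0$, we may assume that $\lambda$ exceeds any given absolute constant.

\subsection{The finite places}

Put $D_v'=\int(b_1-\beta)^2\,d\ell$, and let $D'$ be the corresponding weighted sum. Since $\int\beta^2\,d\ell\leq J_v(X)$, we have
\begin{equation}\label{E_by_D}
\En_v\leq2D_v+2J_v(X).
\end{equation}
By \eqref{scaling}, $D_v'\leq2D_v+2\En_v/d$. Therefore
\begin{equation}\label{Dprime}
D'\leq4D+4J/d.
\end{equation}

Let $v$ lie over $p$, and let $q=p^i$ with $i\geq1$. Each residue class modulo $q$ determines a segment of length $\log p$, which joins the discs of radii $p^{1-i}$ and $p^{-i}$ about that class. These segments have disjoint interiors and carry $\beta$. On the interior of each one, $s$ counts the elements of $X$ in the class. So $\beta\leq N/(qn)\leq2/q$ there.

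If $q\geq4d$, then $\beta\leq1/(2d)$. As $b_1\in d^{-1}\Z$, it follows that $|b_1-\beta|\geq\beta$. If also $q\leq N/4$, the values of $\beta$ on the $q$ segments have sum at least $(n-q)/n\geq1/2$. Their squares then have sum at least $1/(4q)$. Mertens' estimate gives
\[D'\geq\sum_{4d\leq p\leq N/4}\frac{\log p}{4p}\geq\frac\lambda4-C.\]
Together with \eqref{Dprime} and $d\geq32$, this yields
\begin{equation}\label{gain}
D\geq\frac\lambda{16}-\frac{\lambda+\log d}d-C\geq\frac\lambda{32}-C.
\end{equation}

We next bound $T$. If $b_1\geq2\beta$, then $b_1\leq db_1^2\leq4d(b_1-\beta)^2$. If $0<b_1<2\beta$, then $\beta>1/(2d)$, which happens only on segments with $q<4d$. For each $q$, the values of $\beta$ have sum at most $1$. Chebyshev's estimate and \eqref{Dprime} now give
\[T\leq4dD'+2\sum_{p^i<4d}\log p\ll d\,(1+D+\lambda).\]
By Theorem~\ref{finite_gap} and \eqref{small}, for large $\lambda$ we obtain
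\begin{equation}\label{finite_total}
\sum_{\epsilon_v=0}w_vI_v(X)\geq D-C(1+\lambda)e^{-\lambda}(1+D+\lambda)\geq\frac D2-1.
\end{equation}

\subsection{The infinite places}

Let $\epsilon_v=1$ and $\delta=1/(2N)$. Let $\nu$ be the mean of the uniform measures on the circles of radius $\delta$ about the points of $X$, in the coordinate $z/N$. Since $n\geq N/2$,
\[\|\nu-\omega\|^2\leq C+\frac1{n^2}\sum_{1\leq i,j\leq N}\log\frac{2N}{\max\{1,|i-j|\}}\ll1.\]
We have $\int U\,d\omega=0$, so the Cauchy--Schwarz inequality for the energy gives
\[\frac1n\sum_{x\in X}U^\delta(x)=\int U\,d(\nu-\omega)\leq C\sqrt{\En_v}\leq\frac{\En_v}8+C.\]
Apply \eqref{mean_dip} with $\theta=1/n$. By \eqref{small}, replacing $U^\delta$ by $U$ changes this mean by at most $(\En_v+1)/8$. Since $J_v(X)\geq0$, formula \eqref{I_formula} gives
\begin{equation}\label{infinite_total}
I_v(X)\geq\tfrac12\En_v-C.
\end{equation}

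\subsection{Conclusion}

Adding \eqref{finite_total} and \eqref{infinite_total}, we find
\[4\hf(X)\geq D+\sum_{\epsilon_v=1}w_v\En_v-C.\]
By \eqref{gain}, $\hf(X)\gg\lambda$. This is the first assertion, and it implies $\log N\ll\hf(X)\log d$. By \eqref{E_by_D}, we also have $\En\ll\hf(X)+\log N$.

Finally, let $x\neq y$ be terms of $G$. The product formula gives $\sum_vw_v\kappa(x,y)\leq\log(2N)$. Since $U\geq-\epsilon_v/2$,
\[\hf(x)\leq\sum_vw_vg_v(x,y)\leq\log N+\En+2\ll\hf(X)\log d.\]
This is the second assertion.\qed

\section{Proof of Theorem~\ref{sparse}}\label{proof2}

\subsection*{Settings}

In this section all constants may depend on $d$ and $m$. Take $\theta=\theta(d)$ from Theorem~\ref{spread}, and let $X$, $\Delta_v$, and $\delta_v$ be given by Lemma~\ref{extract}. Fix $x_0\in X$. At $v$ use the coordinate $(z-x_0)/\lambda_v$, where $\lambda_v\in X-X$ satisfies $|\lambda_v|_v=\Delta_v$. Then $X$ lies in the closed unit disc. Only finitely many coordinates occur, so $\En_v=0$ for almost all $v$. Put
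\[\En=\sum_vw_v\En_v,\qquad h_X=\sum_vw_v\log\Delta_v\geq0.\]

\subsection{Comparison of heights}

For distinct $x,y\in X$, the product formula gives
\[h_X\leq\sum_vw_v\kappa(x,y)\leq h_X+\log2.\]
The upper bound and $U\geq-\epsilon_v/2$ show that $\max_X\hf\leq h_X+\En+2$. The lower bound, \eqref{spread_bound}, and Lemma~\ref{extract} show that
\begin{equation}\label{energy_bound}
h_X+\En\leq4\hf(X)+C\log N.
\end{equation}
This proves (1).

Assume from now on that $\hf\leq t$ on $S$. Then $\En\ll t+\log N$. To bound $\hM(f)$, write $F$ in the coordinate at $v$, scaled so that $\sup\|F\|=1$ on unit vectors. Its coefficients then have absolute value at most $C^{\epsilon_v}$.

One component, say $F_0$, has supremum at least $2^{-\epsilon_v}$ on unit vectors. Factor it as $a\prod_{i=1}^d(z\wedge z_i)$ with unit vectors $z_i$. Then $|a|_v\geq2^{-\epsilon_v}$, and fact (4) gives
\[|\Res(F)|_v=|a|_v^d\prod_{i=1}^d\|F(z_i)\|\geq2^{-d\epsilon_v}\exp(-d^2\osc\phi_0).\]
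The functions $\sigma_i$ are invariant under conjugation. So Lemma~\ref{dips} and \eqref{T_bound} give $\log^+|\sigma_i(f)|_v\ll\En_v+\epsilon_v$. Summing over $v$, we obtain
\[\hM(f)\ll\En+1\ll t+\log N.\]

\subsection{Restriction to a residue class}

Let $P=\lceil C_1(e^{4t}+\log N)\rceil$, where $C_1$ is a large constant. By \eqref{energy_bound}, $\En+1\leq CP/C_1$, with $C$ independent of $C_1$. It remains to prove that $|X|<(2P)^mP$. Suppose the contrary.

There are $\gg P/\log P$ primes in $(P,2P]$. So one of them, say $p$, satisfies
\[\sum_{v\mid p}w_v\En_v\ll\frac{\En\log P}P.\]
The additive group $W$ generated by $X-X$ is free of rank at most $m$. Hence $X$ has a subset $X'$ of exactly $P$ points whose differences lie in $pW$.

If $v\mid p$, every element of $W$ has absolute value at most $\Delta_v$. Thus $J_v(X')\geq\log p$. Since $U\leq2T_v$ at a finite place, \eqref{I_formula} gives
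\[I_v(X')\geq\log p-C\En_v.\]
Apply Theorem~\ref{general_gap} at all other places and add the results. For large $C_1$,
\[2t\geq2\hf(X')\geq\log P-C(\En+1)\frac{\log P}P-C\geq\frac12\log P.\]
This contradicts $P>e^{4t}$, and (2) follows.\qed

\section{Applications}\label{applications}

Throughout this section, $f\in\C(z)$ has degree $d\geq2$ and $\Gamma$ is generated by $r$ orbits of $f$.

\subsection{Uniform zero density}

Both the map and the orbits may vary in the next statement.

\begin{corollary}
Fix $d$ and $m$. Let $G_n\subset\C$ be generalized arithmetic progressions of dimension $m$, each with cardinality equal to its volume, such that $|G_n|\to\infty$. Let $\Gamma_n$ be generated by $o(|G_n|)$ orbits of a map $f_n$ of degree $d$. Then $|G_n\cap\Gamma_n|/|G_n|\to0$.
\end{corollary}
\begin{proof}
Take $\varepsilon=1/2$ in Theorem~\ref{main_gap}.
\end{proof}

The hypothesis cannot be relaxed, since any $k$ points are covered by $k$ orbits.

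\subsection{Small sumsets}

The next two results make up Corollary~\ref{cor_intro}.

\begin{corollary}\label{doubling}
If $S\subset\Gamma\cap\C$ is finite and $|S+S|\leq K|S|$, then $|S|\ll_{d,K}r+1$.
\end{corollary}
\begin{proof}
Freiman's theorem for torsion-free groups \cite[Theorem~5.33]{TV06} places $S$ in a generalized arithmetic progression of dimension $O_K(1)$ and volume $O_K(|S|)$. Theorem~\ref{main_gap} then gives $|S|\ll_{d,K}|S|^{1/2}+r$.
\end{proof}

\subsection{Large additive energy}

\begin{corollary}
If $S\subset\Gamma\cap\C$ is finite and $x_1+x_2=x_3+x_4$ has at least $|S|^3/K$ solutions in $S$, then $|S|\ll_{d,K}r+1$.
\end{corollary}
\begin{proof}
The Balog--Szemer\'edi--Gowers theorem \cite[Theorem~2.31]{TV06} provides $S'\subset S$ with $|S|\ll_K|S'|$ and $|S'+S'|\ll_K|S'|$. Corollary~\ref{doubling} bounds $|S'|$.
\end{proof}

\end{document}
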